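\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newenvironment{thm}{\subsection{}{\textbf{Theorem.}}\em}{\bigskip}
\newenvironment{lem}{\subsection{}{\textbf{Lemma.}}\em}{\bigskip}
\newenvironment{cor}{\subsection{}{\textbf{Corollary.}}\em}{\bigskip}
\newenvironment{rem}{\subsection{}{\textbf{Remark.}}}{\smallskip}
\newenvironment{pf}{\noindent{\textbf{Proof.}}}{\hfill$\Box$\bigskip}

\newcommand\fH{\mathfrak H}
\newcommand\fK{\mathfrak K}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\bbN{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand{\ltsr}{\mathrm{ltsr}}
\newcommand{\rtsr}{\mathrm{rtsr}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Nest algebras with unequal stable ranks]{On nest algebras whose left and right topological stable ranks differ}
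\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davidson, Levene, Marcoux and Radjavi that a nest algebra with rapidly growing finite dimensional atoms has right topological stable rank $2$ and infinite left topological stable rank. For each row $R$ of length two there is a block diagonal isometry $V$ with $RV \ge 0$, and so $R + \eps V^*$ is right invertible for every $\eps > 0$. The proof is self-contained and needs a weaker growth hypothesis than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel~\cite{Rie1983} attached to each Banach algebra two dimension-like invariants, its left and right topological stable ranks. Let $\cA$ be a unital Banach algebra. An $n$-tuple $(a_1, \dots, a_n) \in \cA^n$ belongs to $Rg_n(\cA)$ if the equation $\sum_{i=1}^n a_i b_i = 1$ can be solved in $\cA$, and to $Lg_n(\cA)$ if $\sum_{i=1}^n b_i a_i = 1$ can be. The \emph{right topological stable rank} is
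\[
 \rtsr(\cA) = \inf \{ n \ge 1 : Rg_n(\cA) \text{ is dense in } \cA^n \},
\]
where $\inf \varnothing = \infty$. Using $Lg_n(\cA)$ instead gives the \emph{left topological stable rank} $\ltsr(\cA)$.

The two ranks of a $C^*$-algebra are equal, as one sees by taking adjoints. Their algebraic model, the Bass stable rank, is left-right symmetric for every ring~\cite{Vas1971}. Rieffel asked whether the topological ranks are always equal \cite[Question~1.5]{Rie1983}. Davidson, Levene, Marcoux and Radjavi showed that they are not. Their main theorem \cite[Theorem~2.1]{DLMR} concerns a nest $\cN$, ordered like $\bbN$, whose atoms have finite dimensions $n_k \ge 4 \sum_{i<k} n_i$. It asserts that the nest algebra $\cT(\cN)$ satisfies $\ltsr(\cT(\cN)) = \infty$ and $\rtsr(\cT(\cN)) = 2$. An extension to slower growth is given in \cite[Theorem~2.11]{DLMR}.

Davidson and Ji~\cite{DJ2009} went on to compute both ranks for all nest algebras. They also simplified the proof of the extension, by reducing it to \cite[Theorem~2.1]{DLMR} through a theorem on split exact sequences. For Theorem~2.1 of~\cite{DLMR} itself, the simplest earlier proof that we know is the original one, which incorporates a simplification due to J.~Orr.

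Section~2 contains a simpler proof of that theorem, with the constant $4$ lowered to $1$. Our ingredients, a dimension count and the polar decomposition of a matrix, both occur in~\cite{DLMR}. The new point is to apply them to the row $[A \ \ B]$ as a single operator, rather than to $A$ and $B$ separately. One perturbation then suffices, and its right inverse can be read off at once. In Section~3, which is not needed for the main theorem, we add a short direct proof of the extension.

\bigskip

We first fix some notation. For a unital algebra $\cA \subseteq \cB(\fH)$, let $\cR_n(\cA) \subseteq \cB(\fH^{(n)}, \fH)$ and $\cC_n(\cA) \subseteq \cB(\fH, \fH^{(n)})$ be the spaces of rows and of columns with $n$ entries from $\cA$. On each of them the operator norm induces the product topology of $\cA^n$. Thus $Rg_n(\cA)$ is the set of rows with a right inverse in $\cC_n(\cA)$, and $Lg_n(\cA)$ is the set of columns with a left inverse in $\cR_n(\cA)$.

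As in \cite[Remark~1.3]{DLMR}, lower bounds will come from proper co-isometries. The following standard fact takes the place of the Fredholm theory used there.

\begin{lem} \label{kernel}
Let $S : \fK \to \fH$ be an isometry of Hilbert spaces which is not surjective. If $C \in \cB(\fH, \fK)$ and $\| C - S^* \| < 1$, then $C$ is not injective.
\end{lem}

\begin{pf}
Since $\| CS - I \| = \| (C - S^*) S \| < 1$, the operator $CS$ is invertible, and so $C$ is surjective. If $C$ were also injective, then $S = C^{-1}(CS)$ would be surjective.
\end{pf}

\section{Nest algebras}

Throughout, $\cN$ is an atomic nest, ordered like $\bbN$, with finite dimensional atoms. Explicitly, we are given a Hilbert space $\fH = \bigoplus_{k \ge 1} \fH_k$ whose summands, the \emph{atoms}, have dimensions $1 \le n_k < \infty$. The nest $\cN$ consists of $\fH$ and the subspaces
\[
 N_0 = \{0\} \qand N_k = \fH_1 \oplus \dots \oplus \fH_k, \quad k \ge 1 .
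\]
The \emph{nest algebra} $\cT(\cN)$ is the Banach algebra of all bounded operators leaving every $N_k$ invariant, that is, of all block upper triangular operators. An operator is \emph{block diagonal} if it leaves every $\fH_k$ invariant. Such an operator lies in $\cT(\cN)$. Its adjoint is again block diagonal, and so is its inverse when there is one.

Our main result contains \cite[Theorem~2.1]{DLMR}. It also applies, for instance, to $n_k = 2^k$.

\begin{thm} \label{main}
Suppose that $n_k \ge \sum_{i<k} n_i$ for all $k \ge 1$. Then
\[
 \ltsr(\cT(\cN)) = \infty \qand \rtsr(\cT(\cN)) = 2 .
\]
\end{thm}

\begin{pf}
We begin with the lower bounds, which do not use the growth hypothesis. List orthonormal bases of $\fH_1, \fH_2, \dots$ one after another as $e_0, e_1, e_2, \dots$. Given $n \ge 1$, set $S_j e_i = e_{ni+j}$ for $i \ge 0$ and $1 \le j \le n$. The row $S = [S_1 \ \cdots \ S_n]$ is an isometry of $\fH^{(n)}$ onto $\{e_0\}^\perp$. Each $S_j^*$ sends every basis vector to an earlier one or to $0$, so $S^* \in \cC_n(\cT(\cN))$. By Lemma~\ref{kernel}, no column $C$ with $\| C - S^* \| < 1$ is left invertible. Hence $\ltsr(\cT(\cN)) = \infty$.

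If $XY = I$ in $\cT(\cN)$, then $YX = I$ on each of the finite dimensional invariant subspaces $N_k$, and hence on $\fH$. So $Rg_1(\cT(\cN))$ is contained in $Lg_1(\cT(\cN))$, which is not dense. Thus $\rtsr(\cT(\cN)) \ge 2$.

For the upper bound, let $R \in \cR_2(\cT(\cN))$. As $R$ maps $\fH_k^{(2)} = \fH_k \oplus \fH_k$ into $N_{k-1} \oplus \fH_k$, the subspace
\[
 \fK_k = \{ x \in \fH_k^{(2)} : Rx \in \fH_k \}
\]
has dimension at least $2 n_k - \dim N_{k-1} \ge n_k$. Choose an isometry $V_k : \fH_k \to \fK_k$. Then $R V_k$ is an operator on the finite dimensional space $\fH_k$, so $R V_k = Q_k U_k$ with $Q_k \ge 0$ and $U_k$ unitary. Replacing $V_k$ by $V_k U_k^*$, we may assume that $R V_k \ge 0$.

Now $V = \bigoplus_k V_k : \fH \to \fH^{(2)}$ is an isometry whose two entries are block diagonal, so that $V \in \cC_2(\cT(\cN))$ and $V^* \in \cR_2(\cT(\cN))$. Moreover $RV$ is block diagonal and positive. Hence for every $\eps > 0$,
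\[
 (R + \eps V^*) V = RV + \eps I
\]
is invertible in $\cT(\cN)$. Thus $R + \eps V^*$ belongs to $Rg_2(\cT(\cN))$, and it lies at distance $\eps$ from $R$. Therefore $\rtsr(\cT(\cN)) = 2$.
\end{pf}

\begin{rem}
To see where the saving comes from, write $R = [A \ \ B]$. The proof in~\cite{DLMR} perturbs $A$ and $B$ to make their diagonals invertible, and then normalizes both diagonals to $I$. Next it finds a subspace of each $\fH_k$ on which both off-diagonal parts vanish. That subspace is in general too small to be mapped onto $\fH_k$. A second perturbation, by a partial isometry, is therefore used to reach its complement, and a final calculation combines the two pieces. By contrast, $\fK_k$ is taken inside $\fH_k^{(2)}$ and is large enough from the start. The normalization, the second perturbation and the final calculation all disappear.

The argument also gives a sharp estimate. The right inverse $V (RV + \eps I)^{-1}$ of $R + \eps V^*$ has norm at most $1/\eps$, whatever $R$ may be. The case $R = 0$ shows that no smaller bound holds for all rows.
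\end{rem}

\section{Nests with more slowly growing atoms}

The hypothesis of Theorem~\ref{main} says that $\dim N_k$ at least doubles at every step. It is enough that it should double every $L$ steps, for some fixed $L$. The idea of grouping the atoms into blocks of fixed length comes from \cite[Theorem~2.11]{DLMR}. Davidson and Ji \cite[Section~3]{DJ2009} proved that such a grouping never changes the right topological stable rank, so the next result could be deduced from their work and Theorem~\ref{main}. We prove it directly.

\begin{thm} \label{doubling}
Suppose that there is an integer $L \ge 1$ such that $\dim N_{(k+1)L} \ge 2 \dim N_{kL}$ for all $k \ge 1$. Then
\[
 \ltsr(\cT(\cN)) = \infty \qand \rtsr(\cT(\cN)) = 2 .
\]
\end{thm}

\begin{pf}
The lower bounds were obtained in the proof of Theorem~\ref{main}. For $k \ge 1$ put $M_k = N_{kL}$ and $F_k = M_k \ominus M_{k-1}$, where $M_0 = M_{-1} = \{0\}$. Note that a bounded operator which maps $M_k$ into $M_{k-1}$ for all $k \ge 1$ belongs to $\cT(\cN)$.

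Let $A, B \in \cT(\cN)$ and $\eps > 0$. Write the compression of $A$ to $\fH_j$ as $Q_j U_j$, with $Q_j \ge 0$ and $U_j$ unitary, and set $A' = A + \eps \bigoplus_j U_j$. The diagonal $D = \bigoplus_j (Q_j + \eps I) U_j$ of $A'$ is invertible in $\cT(\cN)$, and $I - A' D^{-1}$ maps each $N_j$ into $N_{j-1}$. Hence $K = (I - A' D^{-1})^{2L}$ satisfies
\[
 I - K \in A' \cT(\cN) \qand K M_k \subseteq M_{k-2} \quad \text{for } k \ge 1 .
\]

Since $KB$ maps $F_{k+1}$ into $M_{k-1}$, and $\dim F_{k+1} \ge \dim M_k$ by hypothesis,
\[
 \dim (F_{k+1} \cap \ker KB) \ge \dim M_k - \dim M_{k-1} = \dim F_k .
\]
So there is an isometry $W$ on $\fH$ with $KBW = 0$ and $W F_k \subseteq F_{k+1}$ for all $k \ge 1$. Both $W^*$ and $WK$ map each $M_k$ into $M_{k-1}$, so they lie in $\cT(\cN)$.

Set $B' = B + \eps W^*$ and $\cJ = A' \cT(\cN) + B' \cT(\cN)$. This right ideal contains $I - K$, and hence also
\[
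 B' (WK) - (I - K) B (WK) = \eps K .
\]
Thus $I \in \cJ$, that is, $[A' \ \ B'] \in Rg_2(\cT(\cN))$. As $\| A - A' \| = \| B - B' \| = \eps$, we conclude that $\rtsr(\cT(\cN)) = 2$.
\end{pf}

This yields \cite[Theorem~2.11]{DLMR}.

\begin{cor}
Let $m(k) = \max_{i \le k} n_i$. Suppose that for some $\gamma > 0$ and some integer $J \ge 1$, we have $m((k+1)J) \ge (1 + \gamma)\, m(kJ)$ for all $k \ge 1$. Then $\ltsr(\cT(\cN)) = \infty$ and $\rtsr(\cT(\cN)) = 2$.
\end{cor}

\begin{pf}
Take an integer $p \ge 1$ with $(1 + \gamma)^p \ge 4pJ$, and let $L = pJ$. Then $m((k+1)L) \ge 4L\, m(kL)$ for all $k \ge 1$. Summing a geometric series,
\[
 \dim N_{kL} \le L \sum_{j=1}^k m(jL) \le 2L\, m(kL) \le \tfrac12\, m((k+1)L) .
\]
The last term is at most $\frac12 \dim N_{(k+1)L}$, so Theorem~\ref{doubling} applies.
\end{pf}

\end{document}
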